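\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{statement}{}
\newcommand{\ep}{\hspace*{\fill}$\lozenge$\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ii}{{\mathbf i}}
\DeclareMathOperator{\Ker}{Ker}

\title[The resolution for generalised Magnus modules]
{A short proof of the resolution theorem\\ for generalised Magnus modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20J05}
\keywords{Braid group, free resolution, Magnus representation,
Lawrence representation}

\begin{document}

\begin{abstract}
M.~L\"udde resolved the integers over an iterated semidirect product of
free groups by tensor products of relative augmentation ideals, and so
described R.~J.~Lawrence's braid representations algebraically. We prove
exactness of his complex directly from one decomposition of the group
ring. The argument writes down a bounding chain for each cycle and applies
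to every iterated semidirect product. The braid action, its matrices and
its agreement with the holonomy are derived as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of \cite{Luedde}. The
theorem concerns the fundamental group $F_{n,m}$ of the space of $m$
ordered points in a plane with $n$ punctures. It says that a certain
complex $C$, made of tensor products of relative augmentation ideals, is a
free resolution of $\Z$ over $F_{n,m}$. The braid group $B_n$ acts on this
complex through the braid valued Burau matrices, and the resulting modules
$H_*(F_{n,m},N)$ include the holonomy representations of R.~J.~Lawrence
\cite{Lawrence}. The classical Magnus modules occur for $m=1$.

The hard part is exactness. M.~L\"udde proves it by induction on $m$. He
determines the kernels of the boundary maps degree by degree, applying the
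snake lemma and the five lemma to a succession of diagrams. D.~C.~Cohen
and A.~I.~Suciu \cite{CohenSuciu} construct a resolution in matrix form
for any iterated semidirect product of finitely generated free groups.
Their induction uses identities between Fox Jacobians, a mapping cone and
its long exact sequence.

The shortest earlier route we know of, already pointed out in
\cite{CohenSuciu}, is T.~Brady's \cite{Brady}. It combines resolutions of
the two factors of a semidirect product, and was put in a general form by
A.~V.~Shepler and S.~Witherspoon \cite{SW}. To reach the theorem this way
one provides a compatible action on one of the resolutions, makes the
tensor product a complex of modules over the semidirect product, checks
freeness, and applies the K\"unneth theorem. One then iterates and
identifies the outcome with $C$.

We work in $C$ itself. Splitting the group ring in the first tensor factor
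shows that every chain is uniquely of the form $1\otimes t+u$, and we
observe that a cycle of this form is the boundary of $1\otimes u$. That is
the entire proof of exactness. It needs no induction on $m$, no auxiliary
resolution and no theorem of homological algebra. Nor does it use that the
factors are free.

Placing a $1$ in front of a tensor is the familiar way to contract the bar
resolution, cf.~\cite{MacLane}, ch.~X. The closest instance known to us is
the reduced relative bar resolution of a single split extension
$A=B\oplus M$ in \cite{CLMS}, thm.~2.3, which involves all tensor powers
of $M$. Our contribution is to notice that the device works for a whole
tower of split extensions, with the ground ring changing from one tensor
sign to the next, and that it then calls for exactly the strictly
decreasing indices of L\"udde's complex.

The main theorem is statement (\ref{Main}). Its proof depends only on
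section~\ref{SectionIdeals}. The rest of the note supplies the application
to braids, which is completed in statements (\ref{Action}),
(\ref{Iterate}) and (\ref{Recursion}).

\section{Augmentation ideals of semidirect products}
\label{SectionIdeals}

By a \emph{tower} we mean a chain of groups $G_0\leq G_1\leq\ldots\leq G_m$
with decompositions $G_j=G_{j-1}\ltimes F^j$, the factor $F^j$ being
normal in $G_j$. Write $R_j=\Z G_j$ and $R=R_m$. Sending $F^j$ to $1$
gives a ring retraction $R_j\to R_{j-1}$. Its kernel $I^j$ is the relative
augmentation ideal. The composite of all these retractions is denoted by
$\epsilon:R\to R_0$.

\begin{statement}\label{Ideals}
\begin{enumerate}
\item For $0\leq i\leq m$ there is a decomposition of $R_i$ bimodules
\begin{equation}\label{Split}
R=R_i\oplus I^{i+1}\oplus\ldots\oplus I^m .
\end{equation}
\item If $F^j$ is free on elements $f^{(j)}_a$, then $I^j$ is a free left
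$R_j$ module on the elements $s^j_a=f^{(j)}_a-1$.
\end{enumerate}
\end{statement}
1) Each retraction gives $R_j=R_{j-1}\oplus I^j$.

2) The Cayley graph of $F^j$ is a tree, and its edge from $f$ to
$ff^{(j)}_a$ has boundary $fs^j_a$. Hence the augmentation ideal $J$ of
$\Z F^j$ is free over $\Z F^j$ on the $s^j_a$. The claim follows because
$R_j=\bigoplus_g g\,\Z F^j$ and $I^j=\bigoplus_g gJ$, where $g$ runs
through $G_{j-1}$.
\ep

\section{Preliminaries on braids and holonomy}
\label{SectionBraids}

Here we introduce the two towers of interest and express the holonomy in
terms of group homology. Fix $n,m\geq1$. Let $\tau_1,\tau_2,\ldots$ be
Artin's generators of the braid groups $B_1\leq B_2\leq\ldots$, and for
$a<b$ put
$$
\vartheta_{a,b}=(\tau_{b-2}\cdots\tau_a)^{-1}\,\tau_{b-1}^2\,
(\tau_{b-2}\cdots\tau_a).
$$
Let $F^j\leq B_{n+j}$ be generated by the elements
$f^{(j)}_a=\vartheta_{a,n+j}$, $1\leq a<n+j$, and set
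$$
F_{n,j}=F^1\cdots F^j,\qquad B_{n,j}=B_nF_{n,j},\qquad F_{n,0}=\{1\}.
$$
Let $X_k$ be the space of $k$ distinct ordered points of $\C$. The
symmetric group $S_n$ acts on $X_{n+m}$ through the first $n$ points. For
$x\in X_n/S_n$, let $Y_{x,m}\subset X_m$ consist of the configurations
avoiding $x$. We use the following classical facts, cf.~\cite{FN} and
\cite{Birman}, ch.~1.

\begin{statement}[Artin, Fadell, Fox, Neuwirth]\label{Classical}
\begin{enumerate}
\item $F^j$ is free on the $f_a=f^{(j)}_a$. The group $B_{n+j-1}$ meets it
trivially and normalises it, according to
\begin{equation}\label{Artin}
\tau_i^{-1}f_a\tau_i=
\begin{cases}
f_if_{i+1}f_i^{-1},&a=i,\\
f_i,&a=i+1,\\
f_a,&\text{otherwise.}
\end{cases}
\end{equation}
\item The projection $X_{n+m}/S_n\to X_n/S_n$ is a fibre bundle with
fibres $Y_{x,m}$. Fibre, total space and base are aspherical, and their
fundamental groups form the sequence
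$1\to F_{n,m}\to B_{n,m}\to B_n\to1$.
\end{enumerate}
\end{statement}

In particular $(F_{n,j})_j$ and $(B_{n,j})_j$ are towers with the same
free factors $F^j$.

Let $N$ be a right $B_{n,m}$ module. We recall how $\alpha\in B_n$ acts on
$H_*(F_{n,m},N)$. Take a free $F_{n,m}$ resolution $P$ of $\Z$ and an
augmentation preserving chain map $\phi:P\to P$ such that
$\phi(gc)=(\alpha^{-1}g\alpha)\phi(c)$ for $g\in F_{n,m}$. The action is
induced by the map
\begin{equation}\label{Canonical}
v\otimes c\mapsto v\alpha\otimes\phi(c)
\end{equation}
of $N\otimes_{F_{n,m}}P$. It is independent of $P$ and $\phi$, since maps
of resolutions are unique up to homotopy, cf.~\cite{Brown}, I.7 and III.8.
These $B_n$ modules are the \emph{generalised Magnus modules}.

The module $N$ is also a local system on $X_{n+m}/S_n$. The groups
$H_*(Y_{x,m};N)$ then form a local system on $X_n/S_n$, whose holonomy is
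a right action of $B_n$. Lawrence's construction is the case of a complex
local system of rank one.

\begin{statement}\label{Holonomy}
The holonomy module $H_*(Y_{x,m};N)$ is isomorphic to the generalised
Magnus module $H_*(F_{n,m},N)$.
\end{statement}
The argument is standard. Let $\tilde E$ and $\tilde X$ be the universal
covers of total space and base. Both are contractible, so the singular
complex $P$ of $\tilde E$ is a free $F_{n,m}$ resolution of $\Z$. The
pullback of the bundle to $\tilde X$ is trivial and has total space
$\tilde E/F_{n,m}$. The inclusions of its fibres therefore identify all
their homology groups with $H_*(N\otimes_{F_{n,m}}P)$, and parallel
transport becomes the identity.

A loop $\alpha$ at $x$ lifts to a path from $\tilde x$ to
$\alpha\tilde x$. The fibres over its ends are two copies of $Y_{x,m}$,
and the deck transformation $\alpha^{-1}$ identifies the second with the
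first. On twisted chains this identification is
$v\otimes c\mapsto v\alpha\otimes\alpha^{-1}c$. So the holonomy is
(\ref{Canonical}) with $\phi(c)=\alpha^{-1}c$.
\ep

\section{Exactness of the complex over $F_{n,m}$}
\label{SectionResolution}

We begin with an arbitrary tower. For a sequence $\ii=(i_1,\ldots,i_k)$
with $m\geq i_1>\ldots>i_k\geq1$ put
$$
T_\ii=I^{i_1}\otimes_{R_{i_2}}I^{i_2}\otimes_{R_{i_3}}\ldots
\otimes_{R_{i_k}}I^{i_k},
\qquad
C_\ii=R\otimes_{R_{i_1}}T_\ii .
$$
For the empty sequence we read $i_1=0$ and $T_\emptyset=R_0$, so that
$C_\emptyset=R$. Let $T_k$ and $C_k$ be the direct sums of the $T_\ii$ and
of the $C_\ii$ over the sequences of length $k$. Both vanish for $k>m$.
For $k\geq1$, L\"udde's boundary operator $C_k\to C_{k-1}$ is
\begin{equation}\label{Boundary}
\partial(x_0\otimes\ldots\otimes x_k)=\sum_{l=1}^k(-1)^{l+1}\,
x_0\otimes\ldots\otimes x_{l-1}x_l\otimes\ldots\otimes x_k .
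\end{equation}
The $l$-th term belongs to the summand indexed by $\ii$ with $i_l$
deleted. It is well defined, because $I^{i_l}\subset R_{i_l}$ and the
preceding factor is a right $R_{i_l}$ module. We complete the notation by
$$
C_{-1}=T_0=R_0,\qquad T_{-1}=0,\qquad \partial=\epsilon:C_0\to C_{-1},
$$
and let $R$ act on $R_0$ through $\epsilon$.

\begin{statement}[Main theorem]\label{Main}
For every tower,
$$
0\to C_m\stackrel{\partial}{\longrightarrow}C_{m-1}
\stackrel{\partial}{\longrightarrow}\ldots
\stackrel{\partial}{\longrightarrow}C_0
\stackrel{\epsilon}{\longrightarrow}R_0\to0
$$
is an exact sequence of left $R$ modules. If the groups $F^j$ are free,
then $C_\ii$ is free over $R$ on the elements
$1\otimes s^{i_1}_{a_1}\otimes\ldots\otimes s^{i_k}_{a_k}$. In particular,
the tower $(F_{n,j})_j$ yields a free resolution of $\Z$ over $F_{n,m}$.
\end{statement}
The maps are left $R$ linear. We have $\epsilon\partial=0$ because the
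ring homomorphism $\epsilon$ kills every $I^j$. In higher degrees
$\partial\partial=0$, because the two orders of removing two tensor signs
give the same product with opposite signs.

Insert (\ref{Split}), with $i=i_1$, into the first factor of $C_\ii$. This
gives
$$
C_\ii=(1\otimes T_\ii)\oplus\bigoplus_{j>i_1}T_{(j,\ii)},
$$
where $1\otimes T_\ii=R_{i_1}\otimes_{R_{i_1}}T_\ii$ is a copy of $T_\ii$.
Every decreasing sequence of length $k+1$ is of the form $(j,\ii)$ in
exactly one way. Hence, as abelian groups,
\begin{equation}\label{Halves}
C_k=(1\otimes T_k)\oplus T_{k+1}.
\end{equation}
Now put $x_0=1$ in (\ref{Boundary}). The first term is
$x_1\otimes\ldots\otimes x_k$, and all the others still begin with $1$. So
for $t\in T_k$,
\begin{equation}\label{Leading}
\partial(1\otimes t)\in t+1\otimes T_{k-1}.
\end{equation}
This holds for $k=0$ too, since $\epsilon$ is the identity on $R_0$. In
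particular $\epsilon$ is onto.

Let $z=1\otimes t+u$ be a cycle in $C_k$, $k\geq0$, with $t\in T_k$ and
$u\in T_{k+1}$. By (\ref{Leading}), the cycle $z-\partial(1\otimes u)$
equals $1\otimes w$ for some $w\in T_k$. By (\ref{Leading}) again, $w$ is
the $T_k$ component of $\partial(1\otimes w)=0$. Thus $w=0$ and
$$
z=\partial(1\otimes u),
$$
which proves exactness.

Finally let the $F^j$ be free. By statement (\ref{Ideals}), for any
$R$-$R_j$ bimodule $M$ the left module $M\otimes_{R_j}I^j$ is the direct
sum of the copies $M\otimes s^j_a$ of $M$. Starting from $M=R$ and
attaching $I^{i_1},\ldots,I^{i_k}$ in turn, we get the stated basis.
\ep

From now on $C$ denotes the complex of the tower $(F_{n,j})_j$, and
$\bar C$ that of $(B_{n,j})_j$. The theorem covers both: $\bar C$ is a
free resolution of $\Z B_n$ over $B_{n,m}$. The group $B_n$ acts on
$\bar C$ by right multiplication in the last factor, and this commutes
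with $\partial$.

\begin{statement}\label{Action}
For every right $B_{n,m}$ module $N$, the natural map
$$
N\otimes_{F_{n,m}}C\to N\otimes_{B_{n,m}}\bar C
$$
is an isomorphism of complexes. With $B_n$ acting by right multiplication,
their homology is the generalised Magnus module $H_*(F_{n,m},N)$, and
hence the holonomy module $H_*(Y_{x,m};N)$.
\end{statement}
The chain map $C\to\bar C$ matches the bases of statement (\ref{Main}),
which gives the isomorphism. Conjugation $y\mapsto\alpha^{-1}y\alpha$ by
$\alpha\in B_n$ preserves every $F^j$. Applied to all tensor factors, it
therefore defines a chain map $\phi:C\to C$ of the kind required in
(\ref{Canonical}). In $\bar C$ the element $\alpha$ may be moved across
every tensor sign, so $c\alpha=\alpha\phi(c)$ for $c\in C$. Hence
$v\otimes c\alpha=v\alpha\otimes\phi(c)$, and right multiplication induces
the action (\ref{Canonical}). The last assertion is statement
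(\ref{Holonomy}).
\ep

\section{Burau matrices and Lawrence's representations}
\label{SectionBurau}

It remains to write right multiplication in our bases. The matrices are
those of \cite{CL,Luedde}. They also underlie the construction of
D.~D.~Long and J.~Moody, cf.~\cite{Long,BT}.

Let $1\leq j\leq m$ and $l=n+j-1$. By statement (\ref{Ideals}), applied to
$B_l\ltimes F^j$, the equations
$$
s^j_a\,y=\sum_{b=1}^l\beta_j(y)_{a,b}\,s^j_b,\qquad y\in\Z B_l,
$$
define a unique matrix $\beta_j(y)$ over $\Z(B_lF^j)\subset\Z B_{l+1}$.
For units $g_1,\ldots,g_l$ of a ring we abbreviate
$$
D_i(g_1,\ldots,g_l)=
\begin{pmatrix}
{\mathbf 1}_{i-1}&0&0&0\\
0&1-g_ig_{i+1}g_i^{-1}&g_i&0\\
0&1&0&0\\
0&0&0&{\mathbf 1}_{l-i-1}
\end{pmatrix}.
$$
Ring homomorphisms will be applied to matrices entry by entry.

\begin{statement}\label{Iterate}
\begin{enumerate}
\item $\beta_j$ is a ring homomorphism, and
$\beta_j(\tau_i)=\tau_i\,D_i(f^{(j)}_1,\ldots,f^{(j)}_l)$.
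\item For $\gamma\in B_l$ the entries of $\beta_j(\gamma)$ lie in
$\gamma\,\Z F^j$. In particular $\beta_j$ is faithful on $B_l$.
\item Right multiplication by $\alpha\in B_n$ on $\bar C_\ii$ has the
matrix $\beta_{i_1}\circ\ldots\circ\beta_{i_k}(\alpha)$.
\end{enumerate}
\end{statement}
Multiplicativity follows from $s^j_a(yy')=(s^j_ay)y'$. The equation
$(f_a-1)\gamma=\gamma(\gamma^{-1}f_a\gamma-1)$ gives 2). Together with
(\ref{Artin}) and
$$
f_if_{i+1}f_i^{-1}-1=(1-f_if_{i+1}f_i^{-1})(f_i-1)+f_i(f_{i+1}-1),
$$
it also gives $\beta_j(\tau_i)$. For 3), move $\alpha$ to the left in
$1\otimes s^{i_1}_{a_1}\otimes\ldots\otimes s^{i_k}_{a_k}\alpha$. Passing
a factor $s^j_a$ applies $\beta_j$. By 2) the resulting coefficients lie
in $\Z B_{n,j}$, so they pass the next tensor sign.
\ep

We turn to Lawrence's coefficients. Choose $q_{a,b}\in\C\setminus\{0\}$
for $a<b$ and $n<b\leq n+m$, subject to $q_{1,b}=\ldots=q_{n,b}$. The
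local system is the character $\chi$ of $B_{n,m}$ with $\chi(B_n)=1$ and
$\chi(\vartheta_{a,b})=q_{a,b}$. Its existence is part of the next proof.
We write $\C_\chi$ for the corresponding module.

The intermediate steps of the recursion exchange strings that may carry
different parameters. To keep track of this, let $\Lambda$ be the ring of
integral Laurent polynomials in variables $z_{a,b}=z_{b,a}$,
$1\leq a<b\leq n+m$. Let $\Omega$ be the skew group ring of $S_{n+m}$ over
$\Lambda$, in which conjugation by $\pi_i=(i,i+1)$ exchanges the indices
$i$ and $i+1$.

\begin{statement}[after R.~J.~Lawrence]\label{Recursion}
For $0\leq k\leq m$ and $1\leq i<l=n+m-k$ define matrices over $\Omega$ by
$$
A^{(0)}_i=\pi_i,\qquad A^{(k)}_i=A^{(k-1)}_i\,D_i(g_1,\ldots,g_l),
$$
where $A^{(k-1)}_i$ multiplies every block from the left, and
$$
g_a=z_{a,l+1}\,W_a^{-1}\big(A^{(k-1)}_l\big)^2W_a,\qquad
W_a=A^{(k-1)}_{l-1}\cdots A^{(k-1)}_a .
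$$
Then $\tau_i\mapsto A^{(k)}_i$ is a representation of $B_{n+m-k}$. Under
the substitution $\pi_1,\ldots,\pi_{n-1}\mapsto1$,
$z_{a,b}\mapsto q_{a,b}$, the matrix $A^{(m)}_i$ becomes the matrix of
$\tau_i$ on $\C_\chi\otimes_{F_{n,m}}C_m$. The invariant subspace
$\Ker(1\otimes\partial)$ of this module is the holonomy representation
$H_m(Y_{x,m};\C_\chi)$.
\end{statement}
For $0\leq j\leq m$ there is a homomorphism
$\chi_j:B_{n+j}F^{j+1}\cdots F^m\to\Omega^\times$ with
$$
\chi_j(\tau_i)=\pi_i\quad(i<n+j),\qquad
\chi_j(\vartheta_{a,b})=z_{a,b}\quad(b>n+j).
$$
Indeed, start with the permutation map of $B_{n+j}$ and extend it over one
free factor at a time. At each stage the image of a braid is its
permutation times a monomial. If the permutation of $\gamma\in B_{b-1}$
takes $a$ to $a'$, then by (\ref{Artin}) the element
$\gamma^{-1}\vartheta_{a,b}\gamma$ is conjugate to $\vartheta_{a',b}$
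within $F^{b-n}$. Its image is thus
$z_{a',b}=\chi_j(\gamma)^{-1}z_{a,b}\,\chi_j(\gamma)$, as the semidirect
product requires.

By statement (\ref{Iterate}),
$\rho_j=\chi_j\circ\beta_m\circ\ldots\circ\beta_{j+1}$ is a representation
of $B_{n+j}$. We show that the matrices $\rho_{m-k}(\tau_i)$ satisfy the
recursion. First, $\rho_m(\tau_i)=\pi_i$. Next let $j\geq1$ and
$l=n+j-1$. Put $\beta=\beta_m\circ\ldots\circ\beta_{j+1}$, and consider
the representation $\sigma=\chi_{j-1}\circ\beta$ of $B_lF^j$. For $\gamma$
in this group, $\beta(\gamma)$ is $\gamma$ times a matrix over
$\Z(F^{j+1}\cdots F^m)$. On that ring $\chi_{j-1}$ and $\chi_j$ agree, so
$$
\sigma(\gamma)=\chi_{j-1}(\gamma)\,\chi_j(\gamma)^{-1}\rho_j(\gamma).
$$
In particular $\sigma(\tau_i)=\rho_j(\tau_i)$ and
$\sigma(f^{(j)}_a)=z_{a,l+1}\,\rho_j(\vartheta_{a,l+1})$. Since
$\rho_{j-1}=\sigma\circ\beta_j$, applying $\sigma$ to the formula for
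$\beta_j(\tau_i)$ gives the recursion. Hence
$A^{(k)}_i=\rho_{m-k}(\tau_i)$.

The values of $\chi_0$ lie in the subring generated by
$\pi_1,\ldots,\pi_{n-1}$ and the $z_{a,b}^{\pm1}$ with $b>n$. On it the
substitution is a ring homomorphism, because $q_{1,b}=\ldots=q_{n,b}$. It
turns $\chi_0$ into the required character $\chi$, and $A^{(m)}_i$ into
$\chi\circ\beta_m\circ\ldots\circ\beta_1(\tau_i)$. The remaining claims
follow from statements (\ref{Iterate}) and (\ref{Action}), as $C_{m+1}=0$.
\ep

We have written the recursion in our own conventions. The version of
\cite{Lawrence}, thm.~3.4, quoted in \cite{Luedde} uses column vectors,
numbers the strings differently, inverts the parameters and does not
display the $\pi_i$. Our identification with the holonomy rests on
statement (\ref{Action}) and involves no comparison of printed matrices.
Lawrence extracts her Hecke algebra representations from these holonomy
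modules at special values of the parameters, so they too come from
generalised Magnus modules. The quadratic relation itself is her theorem
and, as in \cite{Luedde}, is not reproved.

\end{document}
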